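# Sharp bounds on the first-order spatial coherence of a thermalized two-dimensional photon gas in an arbitrary trap

Claude

*Autonomous unpublished manuscript*

**Interferometry of harmonically trapped photon gases has shown that coherence extends over one thermal de Broglie wavelength at low density and becomes long-ranged when the thermal wave packets overlap. Here we turn this relation between overlap and coherence into exact inequalities for the ideal two-dimensional Bose gas. For every trapping potential, temperature and photon number, the spatially averaged first-order coherence is at most that of the uniform gas with the same peak phase-space density. The bound is optimal at every distance and holds for all reservoir sizes between the canonical and grand canonical limits. For convex traps and traps of bounded curvature, the harmonic-trap interference signal gives sharp pointwise bounds. In symmetric convex traps we bound the fringe visibility from both sides, below, at and above the condensation threshold. This yields a logarithmic law for the onset of long-range order that does not depend on the shape of the trap. No local density approximation or thermodynamic limit enters the bounds.**

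## Introduction

The range of first-order correlations distinguishes a classical gas from a quantum degenerate one. For dilute particles of mass $m$ at temperature $T$, this range is the thermal de Broglie wavelength $\lambda=h/\sqrt{2\pi mk_BT}$. At higher density, Bose statistics extends it [1,2]. Photons in dye microcavities realize an almost ideal two-dimensional Bose gas [3], and Damm et al. followed the whole crossover in this system [4]. They measured $\lambda$, observed long-range order beyond the critical photon number, and found agreement with the grand canonical theory of a harmonic trap. Their theory is analytic in the Boltzmann regime and numerical otherwise. Later experiments have used box potentials [5] and have measured the critical exponent of the correlation length in a soft-walled trap [6].

Much less is known exactly once the trap is arbitrary. Exact correlation functions are available for harmonic confinement [7–9], rigorous limits for large boxes [10], and comparisons of ensembles for the ideal gas [11]. Other traps are usually treated in the local density approximation [1,12], as in the recent classification of critical behaviour in power-law potentials [13]. That approximation is uncontrolled when the correlation length reaches the scale of the trap. Rigorous decay estimates exist for the homogeneous repulsive gas [14]. In a trap, the standard comparison with free propagation [15] works at fixed chemical potential. It gives no information once the chemical potential exceeds the minimum of the potential, as it does in a well-developed condensate.

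Here we compare gases at fixed *density*, which is measured directly. We prove that no trap makes an ideal Bose gas more coherent, on spatial average, than the uniform gas of equal peak density. We then bound the pointwise signal of ref. 4 from both sides for whole classes of traps. To our knowledge these inequalities are new. The work is theoretical and reports no new data.

## Results

**Model and Observables**

The transverse motion of a photon is governed by

$$H=\frac{(-i\hbar\nabla-\mathbf A)^2}{2m}+V \tag{1}$$

on an open set $\Lambda\subseteq\mathbb R^2$ with hard walls. The potential $V$ is bounded below and may contain lattices, disorder or a static thermo-optic contribution. The field $\mathbf A$ allows for synthetic magnetic fields. The precise assumptions are given in the Methods.

With $\beta=1/k_BT$, an $M$-photon state of energy $E$ has probability proportional to $c_Me^{-\beta E}$. We assume that the reservoir weights are log-concave: their support is an interval and $c_M^2\ge c_{M-1}c_{M+1}$. This includes the grand canonical ensemble, $c_M=z^M$, and the canonical ensemble. It also includes a reservoir of $M_d$ molecules sharing $X$ excitations with the light [16], for which $c_M=y^M\binom{M_d}{X-M}$ with a constant $y>0$.

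Both polarizations are populated, and all observables refer to one of them. Let $G(\mathbf r,\mathbf r')$ be the equal-time first-order correlation function, $n(\mathbf r)=G(\mathbf r,\mathbf r)$ the density, $N=\int n$, and $N_0$ the mean occupation of a lowest mode. We study

$$C(\mathbf s)=\frac1N\int|G(\mathbf r+\mathbf s,\mathbf r)|\,d^2r,\qquad g^{(1)}(\mathbf r,-\mathbf r)=\frac{G(\mathbf r,-\mathbf r)}{\sqrt{n(\mathbf r)n(-\mathbf r)}}. \tag{2}$$

In a symmetric trap, $|g^{(1)}|$ is the visibility in the point-inverting Michelson interferometer of ref. 4. The average $C$ is obtained by integrating the fringe amplitude over the position of the inversion centre. We write $a=\pi|\mathbf s|^2/\lambda^2$ for the squared separation, so that $a=4\pi|\mathbf r|^2/\lambda^2$ for the points $\pm\mathbf r$.

**Coherence in an Arbitrary Trap**

The uniform gas of phase-space density $D=n\lambda^2$ has the known coherence function [1,2]

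$$C_D(\mathbf s)=\frac1D\sum_{\ell\ge1}\frac{(1-e^{-D})^\ell}{\ell}\,e^{-a/\ell}. \tag{3}$$

**Theorem 1.** *For any $V$, $\mathbf A$, $\Lambda$ and reservoir as above, suppose that $\lambda^2n(\mathbf r)\le D$ for all $\mathbf r$. Then*

$$C(\mathbf s)\le C_D(\mathbf s)\quad\text{for every }\mathbf s,\qquad N_0\le e^D-1. \tag{4}$$

*Neither bound can be lowered for any $D$ or $\mathbf s$.*

The index $\ell$ in eq. (3) is the length of a bosonic exchange cycle. The proof shows that cycles in a trap are stochastically shorter than in the uniform gas of equal peak density (Supplementary notes 2–4). Three consequences are

$$C(\mathbf s)\le e^{-a}+\frac D2,\qquad C(\mathbf s)\le\frac1D\ln\Big(1+\frac{e^D}{a}\Big),\qquad \xi\le\frac{\lambda}{\sqrt{-4\pi\ln(1-e^{-D})}}, \tag{5}$$

where $1/\xi=\liminf_{|\mathbf s|\to\infty}[-\ln C(\mathbf s)/|\mathbf s|]$ defines the correlation length.

The first inequality shows that overlap of the wave packets is necessary for any appreciable excess of $C$ over the de Broglie Gaussian. The uncondensed data of ref. 4 have $D\approx3\times10^{-4}$ (Methods). At this density no potential can produce an excess above $2\times10^{-4}$. The other two inequalities limit how quickly the range of coherence can grow with density.

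**Comparison with Harmonic Traps**

We now set $\mathbf A=0$ and turn to the pointwise signal. Write $D_{\mathbf r}=\lambda^2n(\mathbf r)$. For a grand canonical gas in a harmonic trap of frequency $\omega$, with central phase-space density $D$, the ratio $G(\mathbf r,-\mathbf r)/n(0)$ equals [7]

$$F_\omega(\mathbf r;D)=\frac1D\sum_{\ell\ge1}\frac{b\,\zeta^\ell}{\sinh \ell b}\exp\Big(-\frac{ab}2\coth\frac{\ell b}2\Big),\qquad b=\beta\hbar\omega. \tag{6}$$

Here $\zeta\in(0,e^b)$ is fixed by $F_\omega(0;D)=1$. The limit $\omega\to0$ gives $F_0(\mathbf r;D)=C_D(2\mathbf r)$. We call a trap *symmetric and convex* if $\Lambda$ and $V$ are convex and invariant under $\mathbf r\to-\mathbf r$.

**Theorem 2.** *(i) Suppose that the trap is symmetric and convex, and that $V-\frac12m\omega^2|\mathbf r|^2$ is convex for some $\omega\ge0$. Then, for every reservoir,*

$$G(\mathbf r,-\mathbf r)/n(0)\le F_\omega(\mathbf r;D_0). \tag{7}$$

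*(ii) Suppose that $\Lambda=\mathbb R^2$ and that $V-\frac12m\Omega^2|\mathbf r|^2$ is concave. Then, in the grand canonical ensemble and for every choice of origin,*

$$G(\mathbf r,-\mathbf r)/n(0)\ge F_\Omega(\mathbf r;D_0). \tag{8}$$

The proof is in Supplementary note 5. Harmonic traps give equality in both parts. The curve calculated in ref. 4 is therefore a lower bound, at equal local density, for every trap whose curvature nowhere exceeds that of the experiment. Such a trap need not be convex or symmetric.

**Onset of Long-Range Order**

In a symmetric convex trap, high density is also sufficient for coherence, whatever the reservoir. Let $E_0$ be the lowest eigenvalue of $H$ and put $\sigma=\hbar/\sqrt{m(E_0-V(0))}$. For an isotropic harmonic trap, $\sigma$ is the oscillator length. Define $\chi(x)=x\,[1+\max(0,-\ln x)]$.

**Theorem 3.** *In every symmetric convex trap, for every reservoir and $\mathbf r\in\Lambda$, one has $g^{(1)}(\mathbf r,-\mathbf r)\ge e^{-a}$. For $a\ge1$,*

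$$1-\frac{\ln a+2}{D_{\mathbf r}}-\chi\Big(\frac{2e|\mathbf r|^2}{\sigma^2D_{\mathbf r}}\Big)\;\le\; g^{(1)}(\mathbf r,-\mathbf r)\;\le\;\frac1{D_{\mathbf r}}\ln\Big(1+\frac{e^{D_0}}a\Big). \tag{9}$$

*If in addition $\Lambda=\mathbb R^2$ and $V-\frac12m\Omega^2|\mathbf r|^2$ is concave, then*

$$g^{(1)}(\mathbf r,-\mathbf r)=\max\Big(0,\;1-\frac{\ln(4\pi|\mathbf r|^2/\lambda^2)}{D_0}\Big)+o(1) \tag{10}$$

*as $D_0\to\infty$ and $m\Omega|\mathbf r|^2/\hbar\to0$. The error is uniform over traps, reservoirs and $a\ge1$.*

The proof is in Supplementary note 6. Equation (9) covers anisotropic, anharmonic and hard-walled traps at every photon number. It shows that the visibility is close to one wherever $D_{\mathbf r}\gg1+\ln a+|\mathbf r|^2/\sigma^2$.

Damm et al. located the onset of order at $\tilde n\lambda^2=\pi^2/3$, where $\tilde n$ is the total photon number divided by the area of the thermal cloud. That criterion is specific to harmonic confinement. Equation (10) gives a local criterion common to all the traps it covers: coherence across a distance $L\gg\lambda$ sets in at $D_0\simeq2\ln(L/\lambda)$. The logarithm is familiar from the uniform gas [2]. Theorem 3 proves it in finite traps, including in the presence of a condensate.

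In summary, the peak phase-space density fixes the largest averaged coherence that an ideal two-dimensional Bose gas can have. In symmetric convex traps the density also bounds the visibility from below. Testing Theorem 1 requires only the photon mass, the temperature, a calibrated density image and the interferograms. A violation would exclude all potentials and reservoir sizes of the model at once.

The results assume thermal equilibrium and a reservoir that constrains only the total photon number. They do not cover instantaneous photon–photon interactions, cavity loss or local saturation of the dye. Recent simulations predict that the dissipative coupling to the dye produces algebraic order [17]. Equation (4) provides a trap-independent reference against which such effects can be sought.

## Methods

**Assumptions**

We take $V\in L^1_{\rm loc}(\Lambda)$ bounded below and $\mathbf A\in L^2_{\rm loc}(\Lambda)$. The operator $H$ is defined by closing its quadratic form on $C_c^\infty(\Lambda)$. Trapping means that $\mathrm{Tr}\,e^{-tH}<\infty$ for all $t>0$. The ensemble is normalizable, with $0<N<\infty$. Eigenfunctions are extended by zero outside $\Lambda$.

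**Standard results used**

Besides the Feynman–Kac formula [15], the proofs use the following facts.

1. A convolution of log-concave sequences is log-concave [18].
2. If nonnegative nonincreasing sequences satisfy $x_1\cdots x_J\le y_1\cdots y_J$ for all $J$, then $\sum x_i\le\sum y_i$ [19].
3. Golden–Thompson inequality [19]: if $X$ and $Y$ are self-adjoint and bounded below, and $X+Y$ is self-adjoint on their common domain, then $\mathrm{Tr}\,e^{-X-Y}\le\mathrm{Tr}(e^{-X}e^{-Y})$.
4. Prékopa's theorem [20]: marginals of log-concave functions are log-concave.
5. Brascamp–Lieb inequality [20]: for a probability density equal to $e^{-\kappa|\mathbf x|^2/2}$ times a log-concave function, $\mathrm{Var}f\le\sup|\nabla f|^2/\kappa$.

**Experimental parameters**

Reference 4 has $\Omega/2\pi\approx37$ GHz and $T\approx300$ K, so $b\approx5.9\times10^{-3}$. Its uncondensed data were taken with about nine photons per polarization. The Boltzmann relation $D\approx Nb^2$ gives the value quoted above.

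## Supplementary note 1: Introduction

These notes contain the proofs. We set $\hbar=m=1$, so that $\lambda^2=2\pi\beta$. Let $E_0\le E_1\le\dots$ and $\psi_i$ be the eigenvalues and normalized eigenfunctions of $H$, and put

$$K_t(\mathbf x,\mathbf y)=\sum_ie^{-tE_i}\psi_i(\mathbf x)\overline{\psi_i(\mathbf y)},\qquad Z(t)=\sum_ie^{-tE_i}.$$

For fixed $\mathbf s$, the series for $K_t(\mathbf x+\mathbf s,\mathbf x)$ converges absolutely in $L^1$. In notes 5 and 6 the potential is continuous on $\Lambda$, and we use the continuous kernel given by the Feynman–Kac formula.

## Supplementary note 2: Theory of exchange cycles

Let $\mathcal Z_M$ be the canonical partition function of $M$ photons with both polarizations, and set $\mathcal Z_M=0$ for $M<0$. Define

$$\Xi_\ell=\sum_{M\ge0}c_{M+\ell}\,\mathcal Z_M,\qquad w_\ell=\Xi_\ell/\Xi_0 .$$

Removing $\ell$ photons from mode $i$ shows that this mode holds at least $\ell$ photons with probability $w_\ell e^{-\ell\beta E_i}$. Summing over $\ell\ge1$ gives its mean occupation. Hence

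$$G=\sum_{\ell\ge1}w_\ell K_{\ell\beta},\qquad n=\sum_{\ell\ge1}n_\ell,\qquad n_\ell(\mathbf x)=w_\ell K_{\ell\beta}(\mathbf x,\mathbf x). \tag{S1}$$

**Lemma 1.** *One has $w_\ell\le e^{\ell\beta E_0}$ and $w_{j+k}\le w_jw_k$.*

*Proof.* The first bound says that a probability is at most one. It also shows that each $\Xi_\ell$ is finite.

The sequence $\mathcal Z_M$ is a limit of convolutions of geometric sequences and is therefore log-concave, as is well known [21]. The Cauchy–Binet identity gives

$$\Xi_0\Xi_{j+k}-\Xi_j\Xi_k=\sum_{0\le M<M'}(c_Mc_{M'+j}-c_{M'}c_{M+j})(\mathcal Z_M\mathcal Z_{M'-k}-\mathcal Z_{M'}\mathcal Z_{M-k}).$$

By log-concavity, the first bracket is nonpositive and the second is nonnegative. ∎

The next lemma compares distributions of cycle lengths. It is related to Brown's monotonicity results for renewal processes with decreasing failure rate [23].

**Lemma 2.** *Let $p$ and $q$ be probability distributions on $\{1,2,\dots\}$, with $q_\ell>0$ and $q_{\ell+1}/q_\ell$ nondecreasing. Suppose that $h_\ell=p_\ell/q_\ell$ satisfies*

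$$\sum_{k\ge1}q_kh_{j+k}\le h_j\qquad(j\ge1). \tag{S2}$$

*Then $\sum p_\ell f_\ell\le\sum q_\ell f_\ell$ for every nonnegative nondecreasing $f$. In particular, this holds if $h_{j+k}\le h_jh_k$ for all $j,k\ge1$.*

*Proof.* Replace $h_\ell$ by zero for $\ell>L$, which preserves (S2). For this truncated sequence and $j\ge0$, put

$$T_j=\sum_{\ell>j}q_\ell,\qquad \bar h_j=T_j^{-1}\sum_{\ell>j}q_\ell h_\ell .$$

We show by downward induction that $\bar h_j$ is nonincreasing. It vanishes for $j\ge L$. Suppose that $\bar h_j\ge\bar h_{j+1}\ge\dots$ for some $j\ge1$. Then

$$B_k:=\sum_{i=1}^kq_{j+i}(h_{j+i}-\bar h_j)=T_{j+k}(\bar h_j-\bar h_{j+k})\ge0,$$

and $B_k\to0$. The ratios $\rho_k=q_k/q_{j+k}$ are nonincreasing in $k$. Summation by parts gives

$$\sum_{k\ge1}q_k(h_{j+k}-\bar h_j)=\sum_{k\ge1}(\rho_k-\rho_{k+1})B_k\ge0 .$$

With (S2), this yields $h_j\ge\bar h_j$. Since $\bar h_{j-1}$ is a weighted mean of $h_j$ and $\bar h_j$, we get $\bar h_{j-1}\ge\bar h_j$, which completes the induction.

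Thus $\bar h_j\le\bar h_0\le1$. Letting $L\to\infty$ gives $\sum_{\ell>j}p_\ell\le T_j$ for every $j$. The claim follows by writing $f$ as a sum of nonnegative step functions. Finally, $h_{j+k}\le h_jh_k$ implies (S2) because $\sum q_kh_k=1$. ∎

## Supplementary note 3: Bounds on the thermal propagator

The first estimate is a trace-norm form of Davies's method of exponential weights [22]. We claim no novelty for it and include the proof for completeness.

**Lemma 3.** $\displaystyle\int|K_t(\mathbf x+\mathbf s,\mathbf x)|\,d^2x\le e^{-|\mathbf s|^2/2t}Z(t)$.

*Proof.* Let $\varphi$ be real, smooth and bounded, with $|\nabla\varphi|\le\alpha$. Put $S=e^{\varphi}e^{-tH}e^{-\varphi}$. The product of the $J$ largest singular values of $S$ is the norm of its $J$-th antisymmetric tensor power. That power is $e^{\Phi}e^{-tH^{(J)}}e^{-\Phi}$, where $H^{(J)}$ is the sum of $J$ copies of $H$ and $\Phi=\sum_i\varphi(\mathbf x_i)$.

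Let $Q$ be the quadratic form of $H^{(J)}$. For antisymmetric $u_0$, put $u=e^{-tH^{(J)}}u_0$ and $v=e^\Phi u$. The product rule gives

$$\frac d{dt}\|v\|^2=-2\,\mathrm{Re}\,Q(e^{2\Phi}u,u)=-2Q(v,v)+\big\||\nabla\Phi|v\big\|^2 .$$

Since $v$ is antisymmetric, $Q(v,v)\ge(E_0+\dots+E_{J-1})\|v\|^2$. Also $|\nabla\Phi|^2\le J\alpha^2$. The product of singular values is therefore at most $\prod_{i<J}e^{-tE_i+t\alpha^2/2}$. Fact 2 of the Methods gives $\|S\|_1\le e^{t\alpha^2/2}Z(t)$.

Apply $|\mathrm{Tr}(US)|\le\|S\|_1$, with $U$ a translation by $\mathbf s$ followed by multiplication by a suitable phase function. This gives

$$\int e^{\varphi(\mathbf x+\mathbf s)-\varphi(\mathbf x)}|K_t(\mathbf x+\mathbf s,\mathbf x)|\,d^2x\le e^{t\alpha^2/2}Z(t).$$

Choose $\varphi(\mathbf x)=L\tanh(\mathbf s\cdot\mathbf x/tL)$, for which $\alpha=|\mathbf s|/t$. As $L\to\infty$, the exponent on the left tends to $|\mathbf s|^2/t$. Fatou's lemma finishes the proof. ∎

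The second estimate bounds the weight of a long cycle by the density overlap of two shorter ones. It is the step through which the density enters.

**Lemma 4.** *For $t,\tau>0$,*

$$Z(t+\tau)\le\frac{2\pi t\tau}{t+\tau}\int K_t(\mathbf x,\mathbf x)K_\tau(\mathbf x,\mathbf x)\,d^2x, \tag{S3}$$

$$e^{-tE_0}\le2\pi t\int K_t(\mathbf x,\mathbf x)|\psi_0(\mathbf x)|^2\,d^2x. \tag{S4}$$

*Proof.* With $\boldsymbol\Pi=-i\nabla-\mathbf A$, define

$$H_{\mathbf k}=e^{-i\mathbf k\cdot\mathbf x}He^{i\mathbf k\cdot\mathbf x}=H+\mathbf k\cdot\boldsymbol\Pi+\tfrac12|\mathbf k|^2 .$$

Because $V$ is bounded below, $\boldsymbol\Pi$ is infinitesimally $H$-bounded. All $H_{\mathbf k}$ therefore have the same domain.

Put $\mathbf p=\tau\mathbf k/(t+\tau)$. The terms linear in $\boldsymbol\Pi$ cancel in

$$tH_{\mathbf p}+\tau H_{\mathbf p-\mathbf k}=(t+\tau)H+\frac{t\tau|\mathbf k|^2}{2(t+\tau)} .$$

Unitary invariance of the trace and the Golden–Thompson inequality give

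$$\sum_{i,j}e^{-tE_i-\tau E_j}\big|\langle\psi_i,e^{i\mathbf k\cdot\mathbf x}\psi_j\rangle\big|^2=\mathrm{Tr}\big(e^{-tH_{\mathbf p}}e^{-\tau H_{\mathbf p-\mathbf k}}\big)\ge Z(t+\tau)\exp\Big(-\frac{t\tau|\mathbf k|^2}{2(t+\tau)}\Big).$$

Integrate with $d^2k/(2\pi)^2$. By Plancherel's theorem each squared matrix element becomes $\int|\psi_i|^2|\psi_j|^2$. The Gaussian integrates to $(t+\tau)/(2\pi t\tau)$. This proves (S3).

In the same way,

$$\int K_t(\mathbf x,\mathbf x)|\psi_0|^2\,d^2x=\int\langle\psi_0,e^{-tH_{\mathbf k}}\psi_0\rangle\frac{d^2k}{(2\pi)^2}.$$

By Jensen's inequality the integrand is at least $\exp[-t(E_0+\mathbf k\cdot\langle\psi_0,\boldsymbol\Pi\psi_0\rangle+|\mathbf k|^2/2)]$. Its integral is at least $e^{-tE_0}/(2\pi t)$. ∎

## Supplementary note 4: Coherence in an arbitrary trap

*Proof of Theorem 1.* Let $p_\ell=w_\ell Z(\ell\beta)/N$ be the fraction of photons in cycles of length $\ell$. Lemma 1 and (S3), with $t=j\beta$ and $\tau=k\beta$, give

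$$\frac{j+k}{k}\,p_{j+k}\le\frac{j\lambda^2}{N}\int n_jn_k\,d^2x .$$

Sum over $k$ and use $\lambda^2n\le D$:

$$\sum_{k\ge1}\frac{(j+k)\,p_{j+k}}{k}\le D\,jp_j . \tag{S5}$$

Put $\zeta=1-e^{-D}$ and $q_\ell=\zeta^\ell/(\ell D)$. This is a probability distribution with $q_{\ell+1}/q_\ell$ increasing. For $h_\ell=p_\ell/q_\ell=D\ell p_\ell\zeta^{-\ell}$, inequality (S5) is exactly (S2). Equation (S1), Lemma 3 and Lemma 2 now give

$$C(\mathbf s)\le\sum_\ell p_\ell e^{-a/\ell}\le\sum_\ell q_\ell e^{-a/\ell}=C_D(\mathbf s).$$

For the lowest mode put $u_\ell=w_\ell e^{-\ell\beta E_0}$, so that $N_0=\sum_{\ell\ge1}u_\ell$. By (S4),

$$D':=\sum_{\ell\ge1}\frac{u_\ell}{\ell}\le\lambda^2\int n|\psi_0|^2\,d^2x\le D .$$

Apply Lemma 2 to the distributions $u_\ell/(\ell D')$ and $(1-e^{-D'})^\ell/(\ell D')$, with $f_\ell=\ell$. Their ratio is submultiplicative by Lemma 1. We obtain $N_0\le e^{D'}-1\le e^D-1$.

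To show sharpness, take $V=0$ and $\mathbf A=0$ in a square of side $L$, with $c_M=\zeta^M$. The kernel $K_t$ lies between zero and the free kernel $K^0_t(\mathbf x,\mathbf y)=e^{-|\mathbf x-\mathbf y|^2/2t}/(2\pi t)$, so $\lambda^2n\le D$. Far from the walls $K_t$ converges to $K^0_t$, and hence

$$L^{-2}\int K_t(\mathbf x+\mathbf s,\mathbf x)\,d^2x\to K^0_t(\mathbf s,0)\qquad(L\to\infty).$$

Dominated convergence in $\ell$ gives $C(\mathbf s)\to C_D(\mathbf s)$. Since $E_0\to0$, also $N_0\to\zeta/(1-\zeta)=e^D-1$. ∎

*Proof of eq. (5).* The first inequality follows from $1-q_1=1-(1-e^{-D})/D\le D/2$.

For the second, put $\gamma=-\ln\zeta\ge e^{-D}$. The bound $e^{-a/\ell}\le\ell/(\ell+a)$, integration by parts and Jensen's inequality give

$$DC_D\le\int_0^\infty\frac{e^{-\gamma x}}{x+a}\,dx=\int_0^\infty\gamma e^{-\gamma x}\ln\Big(1+\frac xa\Big)dx\le\ln\Big(1+\frac{e^D}a\Big). \tag{S6}$$

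For the third, let $0<\theta<1$ and use $\theta\gamma\ell+a/\ell\ge2\sqrt{\theta\gamma a}$. This bounds $C_D$ by a $\theta$-dependent constant times $\exp(-|\mathbf s|\sqrt{4\pi\theta\gamma}/\lambda)$. Hence $1/\xi\ge\sqrt{4\pi\theta\gamma}/\lambda$, and we let $\theta\to1$. ∎

## Supplementary note 5: Effects of trap curvature

Let $\mathbf A=0$. The kernel of the harmonic oscillator is

$$K^\omega_t(\mathbf x,\mathbf y)=\frac{\omega}{2\pi\sinh\omega t}\exp\Big[-\frac\omega2(|\mathbf x|^2+|\mathbf y|^2)\coth\omega t+\frac{\omega\,\mathbf x\cdot\mathbf y}{\sinh\omega t}\Big].$$

Put $W=V-\omega^2|\mathbf x|^2/2$ on $\Lambda$ and $W=+\infty$ outside. The Feynman–Kac formula gives $K_t=K^\omega_tR_t$, where

$$R_t(\mathbf x,\mathbf y)=\mathbb E\exp\Big[-\int_0^tW\big(\mathbf X_{\mathbf x\mathbf y}(\tau)+\mathbf B(\tau)\big)d\tau\Big]. \tag{S7}$$

The classical path $\mathbf X_{\mathbf x\mathbf y}$ is linear in $(\mathbf x,\mathbf y)$. The centred Gaussian bridge $\mathbf B$ does not depend on the endpoints.

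If $W$ is concave on $\mathbb R^2$, Hölder's inequality shows that $R_t$ is jointly log-convex. If $W$ is convex, then $R_t$ is jointly log-concave, a result of Brascamp and Lieb [20]. To see this, approximate $W$ from below by finite convex functions, replace the time integral by Riemann sums, and apply Prékopa's theorem. Hard walls are recovered in the limit because a bridge that touches the boundary of a convex set almost surely leaves its closure.

*Proof of Theorem 2.* Write eq. (6) as $F_\omega=\sum q^\omega_\ell f^\omega_\ell$, where

$$q^\omega_\ell=\frac{\lambda^2\zeta^\ell K^\omega_{\ell\beta}(0,0)}{D_0},\qquad f^\omega_\ell=\frac{K^\omega_{\ell\beta}(\mathbf r,-\mathbf r)}{K^\omega_{\ell\beta}(0,0)} .$$

The distribution $q^\omega$ is log-convex, because $1/\sinh x$ and $1/x$ are. The sequence $f^\omega$ is nondecreasing. Let $\nu_\ell=n_\ell(0)/n(0)$, and abbreviate $R_t(0,0)$ by $R_t$. Then

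$$\nu_\ell/q^\omega_\ell=w_\ell R_{\ell\beta}\,\zeta^{-\ell}. \tag{S8}$$

The semigroup property gives

$$R_{t+\tau}=\int R_t(0,\mathbf y)R_\tau(\mathbf y,0)\,\frac{K^\omega_t(0,\mathbf y)K^\omega_\tau(\mathbf y,0)}{K^\omega_{t+\tau}(0,0)}\,d^2y. \tag{S9}$$

The fraction is a centred Gaussian probability density.

(i) The function $R_t(\mathbf x,\mathbf y)$ is even and log-concave, so it is largest at $(0,0)$. Equation (S9) gives $R_{t+\tau}\le R_tR_\tau$. By Lemma 1, the ratio (S8) is submultiplicative. Lemma 2 yields

$$G(\mathbf r,-\mathbf r)/n(0)\le\sum_\ell\nu_\ell f^\omega_\ell\le\sum_\ell q^\omega_\ell f^\omega_\ell .$$

(ii) Take $\omega=\Omega$. Log-convexity and the symmetry $R_t(\mathbf r,-\mathbf r)=R_t(-\mathbf r,\mathbf r)$ give $R_t(\mathbf r,-\mathbf r)\ge R_t$. Jensen's inequality in (S9) gives $R_{t+\tau}\ge R_tR_\tau$. Since $w_\ell=z^\ell$, the reciprocal of (S8) is submultiplicative.

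The distribution $\nu_\ell\propto z^\ell\sum_i|\psi_i(0)|^2e^{-\ell\beta E_i}$ is log-convex by the Cauchy–Schwarz inequality. Lemma 2 therefore applies with the roles of the two distributions exchanged:

$$G(\mathbf r,-\mathbf r)/n(0)\ge\sum_\ell\nu_\ell f^\Omega_\ell\ge\sum_\ell q^\Omega_\ell f^\Omega_\ell .\qquad∎$$

## Supplementary note 6: Visibility in convex traps

**Lemma 5.** *If $\mathbf A=0$ and $\Lambda$ and $V$ are convex, then*

$$K_t(\mathbf x,\mathbf y)^2\ge K_t(\mathbf x,\mathbf x)K_t(\mathbf y,\mathbf y)\,e^{-|\mathbf x-\mathbf y|^2/t}.$$

*Proof.* We iterate a covariance estimate, a device also used in ref. 24. By the approximation in note 5, it suffices to treat a finite convex $V$ on $\mathbb R^2$ and the time-sliced kernel $L_J$. Here $\delta=t/J$, $L_1=K^0_\delta$, and

$$L_{j+1}(\mathbf x,\mathbf y)=\int L_j(\mathbf x,\mathbf v)\,e^{-\delta V(\mathbf v)}K^0_\delta(\mathbf v,\mathbf y)\,d^2v .$$

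These kernels are smooth and positive. We claim that the matrix $\nabla_{\mathbf x}\nabla_{\mathbf y}\ln L_j$ has operator norm at most $1/(j\delta)$. This is clear for $j=1$.

For unit vectors $\mathbf e,\mathbf e'$, differentiation under the integral gives

$$(\mathbf e\cdot\nabla_{\mathbf x})(\mathbf e'\cdot\nabla_{\mathbf y})\ln L_{j+1}=\mathrm{Cov}\big(\mathbf e\cdot\nabla_{\mathbf x}\ln L_j(\mathbf x,\mathbf v),\ \mathbf e'\cdot\mathbf v/\delta\big),$$

where $\mathbf v$ has density proportional to the integrand. By Prékopa's theorem, $L_j/K^0_{j\delta}$ is log-concave. Fact 5 therefore applies with $\kappa=1/(j\delta)+1/\delta$. By the Cauchy–Schwarz inequality and the induction hypothesis, the covariance is bounded in modulus by

$$\frac1\kappa\cdot\frac1{j\delta}\cdot\frac1\delta=\frac1{(j+1)\delta}.$$

This proves the claim. Integrating the mixed derivative along the segment from $\mathbf x$ to $\mathbf y$ in both arguments gives

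$$\ln L_J(\mathbf x,\mathbf x)+\ln L_J(\mathbf y,\mathbf y)-2\ln L_J(\mathbf x,\mathbf y)\le|\mathbf x-\mathbf y|^2/t .$$

The inequality is preserved in the limit. ∎

*Proof of Theorem 3.* By symmetry $K_t(\mathbf r,\mathbf r)=K_t(-\mathbf r,-\mathbf r)$. With $d_\ell=\lambda^2n_\ell(\mathbf r)$, Lemma 5 gives

$$D_{\mathbf r}\,g^{(1)}(\mathbf r,-\mathbf r)\ge\sum_\ell d_\ell\,e^{-a/\ell},\qquad\sum_\ell d_\ell=D_{\mathbf r}. \tag{S10}$$

In particular, $g^{(1)}\ge e^{-a}$.

Put $\varepsilon=E_0-V(0)=1/\sigma^2$. The function $t\mapsto e^{tE_0}K_t(\mathbf r,\mathbf r)$ is nonincreasing. It is at most $e^{t\varepsilon}/(2\pi t)$, because $V\ge V(0)$. Using this bound for $t\le1/\varepsilon$ and monotonicity for larger $t$, we find

$$2\pi e^{tE_0}K_t(\mathbf r,\mathbf r)\le1/t+e\varepsilon .$$

By Lemma 1, $d_\ell\le1/\ell+\eta$ with $\eta=e\beta\varepsilon$. The excesses $x_\ell=\max(0,d_\ell-1/\ell)$ thus lie in $[0,\eta]$ and have sum at most $D_{\mathbf r}$. Since $1-e^{-x}\le\min(1,x)$, eq. (S10) gives

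$$D_{\mathbf r}(1-g^{(1)})\le\sum_\ell\frac{\min(1,a/\ell)}{\ell}+\sum_\ell x_\ell\min(1,a/\ell).$$

For $a\ge1$, the first sum is at most $1+\int_1^\infty\min(1,a/x)\,dx/x=\ln a+2$. The second sum is largest when the mass of $x_\ell$ sits at the smallest indices. It is therefore at most

$$\eta\int_0^{D_{\mathbf r}/\eta}\min(1,a/x)\,dx\le D_{\mathbf r}\,\chi(\eta a/D_{\mathbf r}).$$

As $\eta a=2e|\mathbf r|^2/\sigma^2$, this proves the lower bound in eq. (9). The upper bound follows from Theorem 2(i) with $\omega=0$, together with (S6).

Finally, suppose that $V-\Omega^2|\mathbf r|^2/2$ is concave on $\mathbb R^2$. Being even, it is largest at the origin, so the variational principle gives $1/\sigma^2\le\Omega$. In (S7) with $\omega=\Omega$, the function $R_t(\mathbf x,\mathbf y)$ is even and log-convex, and hence smallest at the origin. With $\omega=0$ it is even and log-concave, and hence largest there. Therefore

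$$e^{-\Omega|\mathbf r|^2\tanh(\Omega t/2)}\le\frac{K_t(\mathbf r,\mathbf r)}{K_t(0,0)}\le1,\qquad\text{so that}\qquad e^{-\Omega|\mathbf r|^2}\le\frac{D_{\mathbf r}}{D_0}\le1 .$$

In the stated limit, $D_{\mathbf r}/D_0\to1$ and the terms $2/D_{\mathbf r}$ and $\chi$ in eq. (9) vanish uniformly. Together with $g^{(1)}\ge0$ and

$$\ln(1+e^{D_0}/a)\le\max(0,D_0-\ln a)+\ln2,$$

the two bounds in eq. (9) give eq. (10). ∎
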